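\documentclass[12pt,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\rank}{rank}

\title[Complexity of multidimensional subshifts]{On the complexity of multidimensional subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to asymptotic equivalence, the pattern complexity functions of $\Z^d$-subshifts in every dimension, and show that each of them is attained by a strictly ergodic subshift. We also determine which of them are attained by aperiodic minimal subshifts. For $d\geq 3$, a polynomially bounded non-decreasing function $f$ is of the latter kind if and only if $f(n)/n^2\to\infty$.
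\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{A}$ be a finite alphabet. A \emph{$\Z^d$-subshift} is a non-empty, closed, translation invariant set $X\subseteq \mathcal{A}^{\Z^d}$. Its \emph{complexity function} counts the cubic patterns that it contains:
\[
p_X(n)=\left|\left\{x|_{[0,n)^d}\ :\ x\in X\right\}\right|.
\]
For non-decreasing functions $f,g\colon\N\to\N$, write $f\preceq g$ if there is an integer $C$ such that $f(n)\leq Cg(Cn)$ for all $n$. We call $f$ and $g$ \emph{equivalent}, and write $f\sim g$, if $f\preceq g\preceq f$. The values of $p_X$ change under a topological conjugacy or a change of basis in $\Z^d$, but its equivalence class does not. This class is a basic means of telling apart subshifts of zero entropy.

\medskip

Which functions are complexity functions? In dimension one this is a classical question; see the survey \cite{Ferenczi}. A complexity function is non-decreasing and submultiplicative, and by the Morse--Hedlund theorem \cite{MH} it is bounded or at least linear. Greenfeld, Moreira and Zelmanov \cite{GMZ} proved that there are no further restrictions up to equivalence. They also realized all such functions by minimal subshifts, up to an additional linear factor. The related problem for growth functions of algebras and hereditary languages had been solved by Bell and Zelmanov \cite{BZ}.

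\medskip

In higher dimensions, much of the work on complexity concerns its relation to periodicity. Nivat conjectured that a planar configuration with at most $mn$ patterns of size $m\times n$ has a non-zero period. Cyr and Kra \cite{CK} proved this with $mn/2$ in place of $mn$, and Kari and Szabados \cite{KS} proved an asymptotic version by algebraic means. The analogous statement fails for $d\geq 3$ \cite{Cassaigne}. On the side of realization, Meyerovitch \cite{Meyerovitch} studied the possible values of numerical growth invariants, such as the entropy dimension, for subshifts of finite type. To our knowledge, the complexity functions themselves have not been described for any $d\geq 2$.

One might expect the answer to consist of the Morse--Hedlund bound and the evident inequality $p_X(2n)\leq p_X(n)^{2^d}$. This is false (Proposition \ref{prop:gap}): a single small value of $p_X$ lowers the exponent in this inequality at all larger scales. For an integer $e\geq 0$, call a non-decreasing function \emph{$e$-admissible} if it is equivalent to a non-decreasing function $g$ satisfying
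\begin{equation}\label{eq:adm}
g(n)\geq n^e\qquad\text{and}\qquad g(2n)\leq g(n)^{2^e}\qquad\text{for all } n.
\end{equation}
The $0$-admissible functions are the bounded ones. Our first result solves the inverse problem in every dimension. Recall that a subshift is \emph{strictly ergodic} if it is minimal and has a unique invariant probability measure.

\begin{thm}\label{thm:all}
Let $d\geq 1$ and let $f\colon\N\to\N$ be non-decreasing. The following are equivalent:
\begin{enumerate}
\item $f\sim p_X$ for some $\Z^d$-subshift $X$;
\item $f\sim p_X$ for some strictly ergodic $\Z^d$-subshift $X$;
\item $f$ is $e$-admissible for some integer $0\leq e\leq d$.
\end{enumerate}
\end{thm}

A subshift is \emph{aperiodic} if none of its points is fixed by a non-zero translation. Aperiodic minimal subshifts are the lattice models of repetitive quasicrystals. Lagarias and Pleasants \cite{LP} studied how small the complexity of such a structure can be. They showed that $\liminf p_X(n)/n^d$ may vanish when $d\geq 3$, and conjectured that the upper limit is always positive. A counterexample due to Cassaigne is reported in \cite{ACCDP}. Our second result gives all the possible complexities.

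\begin{thm}\label{thm:aperiodic}
Let $d\geq 1$ and let $f\colon\N\to\N$ be non-decreasing. The following are equivalent:
\begin{enumerate}
\item $f\sim p_X$ for some aperiodic minimal $\Z^d$-subshift $X$;
\item $f\sim p_X$ for some aperiodic strictly ergodic $\Z^d$-subshift $X$;
\item either $f$ is $d$-admissible, or there is an integer $2\leq e<d$ such that $f$ is $e$-admissible and $f(n)/n^e\to\infty$.
\end{enumerate}
\end{thm}

In the polynomial range the answer is especially simple. The threshold for aperiodic order is quadratic in every dimension $d\geq 2$, and it is attained only in the plane.

\begin{cor}\label{cor:poly}
Let $f$ be non-decreasing and polynomially bounded. For $d=2$, $f$ is equivalent to the complexity function of an aperiodic minimal $\Z^d$-subshift if and only if $f\succeq n^2$. For $d\geq 3$, this happens if and only if $f(n)/n^2\to\infty$.
\end{cor}

\subsection*{Methods and earlier ideas}
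Our obstructions come from the annihilator ideal of a configuration. This approach is due to Kari and Szabados \cite{KS}, and we use one of their theorems (Theorem \ref{thm:KS}). Lemma \ref{lem:reg} replaces a weak submultiplicativity inequality by an exact one by passing to a minorant; Greenfeld \cite{Greenfeld} uses a regularization of this kind for growth functions of Jordan algebras.

The constructions combine several known devices. Sparse occurrences of one letter are used to produce prescribed growth in \cite{BZ,Greenfeld}, dyadic hierarchies of blocks in \cite{SB}, and Cantor-like sets of integers in \cite{GMZ}. Strict ergodicity is obtained from periodic approximations, as for the Toeplitz sequences of Jacobs and Keane \cite{JK}, and from Grillenberger's construction \cite{Grillenberger} when the entropy is positive.

\section{Preliminaries}

All intervals are intervals of integers, distances are measured in the supremum norm, and $\varepsilon_1,\varepsilon_2,\dots$ are the standard basis vectors. A \emph{configuration} is a function $x$ on $\Z^d$ with finitely many values. Its \emph{$n$-pattern at $v$} is the function $u\mapsto x(v+u)$ on $[0,n)^d$, and $v+[0,n)^d$ is the corresponding \emph{window}. We write $p_x(n)$ for the number of $n$-patterns of $x$; this is the complexity function of its orbit closure. The group of translations fixing $x$ is denoted $\Per(x)$. Subsets of $\Z^d$ are identified with their indicator functions.

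The orbit closure of $x$ is minimal if every pattern of $x$ occurs with bounded gaps. It is uniquely ergodic if the frequency of every pattern in a large cube converges, uniformly in the position of the cube. All points of a minimal subshift have the same group of periods.

\begin{lem}\label{lem:reg}
Let $e\geq 1$ and let $f\succeq n^e$ be non-decreasing. Suppose that there are $C,n_0$ such that $f(kn)\leq f(n)^{Ck^e}$ for all $n\geq n_0$ and $k\geq 1$. Then $f$ is $e$-admissible.
\end{lem}

\begin{proof}
Replacing $f(n)$ by $f(Bn)$ for a large integer $B$, we may assume that $n_0=1$ and $f(n)\geq(2n)^e$. Put
\[
\phi(k)=\log_2 f(2^k),\qquad \psi(k)=\min_{0\leq i\leq k}2^{e(k-i)}\phi(i).
\]
Then $e(k+1)\leq\psi(k)\leq\phi(k)$. Since $\psi(k+1)=\min\{2^e\psi(k),\phi(k+1)\}$, we also have $\psi(k)\leq\psi(k+1)\leq 2^e\psi(k)$. Hence $g(n)=2^{\psi(\lfloor\log_2 n\rfloor)}$ is non-decreasing, satisfies \eqref{eq:adm}, and is at most $f(n)$.

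Choose an integer $c\geq0$ with $2^{ec}\geq C$. For $i\leq k$, the hypothesis gives $2^{e(k+c-i)}\phi(i)\geq\phi(k)$. For $k<i\leq k+c$, the same inequality follows from monotonicity. Thus $\psi(k+c)\geq\phi(k)$, and so $f(n)\leq g(2^{c+1}n)$.
\end{proof}

A set is \emph{$t$-separated} if any two of its points are at distance at least $t$.

\begin{fact}\label{fact:cubes}
If $S,S'\subseteq\Z^e$ are $8s$-separated, then one of the five cubes $js\varepsilon_1+[0,s)^e$, $0\leq j\leq 4$, is disjoint from $(S\cup S')+[0,s)^e$.
\end{fact}

Indeed, the union of the five cubes meets $c+[0,s)^e$ for at most one $c\in S$ and at most one $c\in S'$, and each such cube meets at most two of the five.

\section{Arbitrary subshifts}

\subsection{Linear relations between patterns}
Here we prove the implication (1)$\Rightarrow$(3) of Theorem \ref{thm:all}.

The ring $R=\Q[t_1^{\pm1},\dots,t_d^{\pm1}]$ acts on rational-valued configurations by $(t^vx)(u)=x(u+v)$. Let $X\neq\{0\}$ be a subshift whose alphabet is contained in $\Q$. Every subshift has this form after its letters are renamed as positive integers. Let $I(X)$ be the ideal of elements of $R$ that annihilate every point of $X$. Since $X$ is translation invariant, $\sum a_vt^v\in I(X)$ if and only if $\sum a_vx(v)=0$ for all $x\in X$.

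\begin{prop}\label{prop:linear}
Let $e$ be the Krull dimension of $R/I(X)$. Then $p_X(n)\geq n^e$ for all $n$, and there is $n_0$ such that
\[
p_X(kn)\leq p_X(n)^{\binom{d}{e}(dk)^e}\qquad\text{for all } n\geq n_0,\ k\geq 1.
\]
Consequently, $p_X$ is $e$-admissible.
\end{prop}

\begin{proof}
Let $P=\Q[t_1,\dots,t_d]$ and $J=I(X)\cap P$. The variables are non-zero-divisors in $P/J$, and $R/I(X)$ is obtained by inverting them. Hence $P/J$ also has dimension $e$. Let $\Sigma\subseteq\Z_{\geq0}^d$ be the set of exponents of the standard monomials of $J$ for the degree-lexicographic order. We use the following standard facts \cite[Chapters 5 and 9]{CLO}:
\begin{itemize}
\item $\Sigma$ is closed under decreasing coordinates, and the $t^v$, $v\in\Sigma$, form a basis of $P/J$;
\item every monomial is congruent modulo $J$ to a linear combination of standard monomials of no larger degree;
\item $e$ is the largest dimension of a coordinate face of $\Z_{\geq0}^d$ contained in $\Sigma$.
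\end{itemize}

In particular, $|\Sigma\cap[0,n)^d|\geq n^e$. The functions $x\mapsto x(v)$ on $X$, for $v\in\Sigma\cap[0,n)^d$, are linearly independent and depend only on $x|_{[0,n)^d}$. Therefore $p_X(n)\geq n^e$.

Every coordinate face of dimension $e+1$ has a point outside $\Sigma$. So there is $n_0$ such that each element of $\Sigma$ has at most $e$ coordinates that are $\geq n_0$. For $n\geq n_0$, the set $\Sigma\cap[0,dkn)^d$ is then covered by $\binom{d}{e}(dk)^e$ cubes of side $n$. By the second fact, the values of $x\in X$ on this set determine its values on $[0,kn)^d$. This proves the inequality.

If $e=0$, the inequality shows that $p_X$ is bounded. If $e\geq1$, apply Lemma \ref{lem:reg}.
\end{proof}

For example, if $p_X(n)<n^j$ for a single $n$ and an integer $j\geq 1$, then $e\leq j-1$, and therefore $\log p_X(N)=O(N^{j-1})$.

\subsection{A function that occurs in no dimension}

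\begin{prop}\label{prop:gap}
There is a non-decreasing function $f$ with $f(n)>n$ and $f(2n)\leq f(n)^4$ for all $n$, and $f(n)\leq n^{\log_2n}$ for large $n$, which is not equivalent to the complexity function of a $\Z^d$-subshift for any $d$.
\end{prop}

\begin{proof}
Choose a rapidly increasing sequence of integers $k_c\geq4^{c+1}$, $c\geq 1$. Let $\phi(k)=k+1$, with the following exceptions. Starting from each $k_c$, multiply $\phi$ by $4$ at each of the next $c$ steps, and then keep it constant until it equals $k+1$ again. We take $k_{c+1}$ beyond this point. The function $f(n)=2^{\phi(\lfloor\log_2n\rfloor)}$ satisfies the stated inequalities.

Since $f$ is unbounded and $f(2^{k_c})=2^{k_c+1}$, it can be $e$-admissible only for $e=1$. In that case there would be constants $B,C$ with
\[
\phi(k+c)\leq C2^c\phi(k+B)\leq C2^c4^B\phi(k)
\]
for all $k,c$. This fails at $k=k_c$ when $c$ is large. Now apply Proposition \ref{prop:linear}.
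\end{proof}

\section{Sparse sets}\label{sec:sparse}

Throughout this section $e\geq1$ is fixed, and $f$ is a non-decreasing function satisfying
\begin{equation}\label{eq:standing}
f(n)\geq n^e,\qquad f(2n)\leq f(n)^{2^e},\qquad \log f(n)=o(n^e).
\end{equation}
We construct subsets of a sublattice $L\Z^e$ with prescribed complexity. It is essential that the constants in the estimates do not depend on $L$.

\medskip

\noindent\emph{Proof Sketch.}
We first approximate $f$ only up to a fixed power. At each scale $2^k$ we produce at least $f(2^k)^{1/r}$ finite sets, called blocks, which together have few patterns at every smaller scale. A tile consists of $r$ blocks placed far apart. There are at least $f(2^k)$ tiles, and they create no new patterns below the scale $2^k$. We then select as many tiles as we need and pack them into a cube. At larger scales, the contribution of this cube is bounded by the number of windows that meet it.

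\medskip

For later use we count slightly more than patterns. Let $n$ be a power of two and let $y$ be a configuration on $\Z^e$. If $e\geq2$, the \emph{marked $n$-pattern} of $y$ at $v$ is the $n$-pattern at $v$ together with the residue of $v_1$ modulo $n$. If $e=1$, it is just the $n$-pattern. Let $\M_n(y)$ be the set of marked $n$-patterns of $y$, and put $q_y(n)=|\M_n(y)|$. Then $p_y(n)\leq q_y(n)$, and $q_y(n)$ is unchanged when $y$ is translated.

\begin{lem}\label{lem:blocks}
Let $r=e2^{2e+4}$ and let $L$ be a power of two. There is an integer $\kappa=\kappa(L)$ with $2^\kappa\geq8L$, and for each $k\geq\kappa$ there is a family $W_k$ of non-empty $8L$-separated subsets of $L\Z^e\cap[0,2^k)^e$, such that:
\begin{enumerate}
\item $|W_k|^r\geq f(2^k)$;
\item for every $n=2^m$, the members of all the families $W_k$ with $k\geq\max\{m,\kappa\}$ have altogether at most $2n^e+f(n)^{1/2}$ marked $n$-patterns.
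\end{enumerate}
\end{lem}

\begin{proof}
Put $\phi(k)=\log_2f(2^k)$, $\theta=2^{-e-3}$ and $a_0=2\log_2L+4$. Call $k$ \emph{high} if $k\geq a_0$ and $\theta\phi(k)\geq ek$. We define $W_k$ for all $k\geq a_0$ by the following rules, where $\eta_k=\log_2|W_k|$.
\begin{itemize}
\item \emph{Restart.} If $k-1$ and $k$ are not both high, $W_k$ consists of the singletons $\{j\varepsilon_e\}$ with $j\in L\Z\cap[0,2^{k-1})$. Then $k/2\leq\eta_k\leq k$.
\item \emph{Grow.} If both are high and $2^e\eta_{k-1}\leq\theta\phi(k)$, divide $[0,2^k)^e$ into $2^e$ cubes of side $2^{k-1}$, and put a copy of an arbitrary member of $W_{k-1}$ in each. The resulting sets form $W_k$, and $\eta_k=2^e\eta_{k-1}$.
\item \emph{Wait.} In the remaining case, $W_k=W_{k-1}$.
\end{itemize}
The step $k=a_0$ is a restart. By induction,
\begin{equation}\label{eq:eta}
\eta_k\leq\theta\phi(k)\qquad\text{whenever $k$ is high.}
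\end{equation}

We first prove (1). At a restart with $k>a_0$, one of $k-1,k$ is not high, so $\theta\phi(k)\leq2^eek\leq2^{e+1}e\eta_k$. At a waiting step, $\theta\phi(k)<2^e\eta_k$. In both cases $\phi(k)\leq r\eta_k$. A growth step preserves this inequality, because $\phi(k)\leq2^e\phi(k-1)$. By \eqref{eq:eta} and $\phi(k)=o(2^{ek})$, some step $k>a_0$ is not a growth step. Let $\kappa$ be the first one. Then (1) holds for all $k\geq\kappa$.

Next, let $w\in W_k$ and let $a\leq k$ be the last restart. For $a\leq m\leq k$, the set $w$ is a union of translates of members of $W_m$ by distinct vectors of $2^m\Z^e$. Taking $m=a$, we see that $w$ is $2^{a-1}$-separated, and $2^{a-1}\geq8L$. We also see that if $e\geq2$, the first coordinates of the points of $w$ are divisible by $2^a$.

To prove (2), let $n=2^m$ with $m\leq k$. Suppose that $m<a$ or $a=k$. Then each $n$-window contains at most one point of $w$, and the position of this point in the window determines the mark. Including the empty patterns, this leaves at most $n^e+n\leq2n^e$ possibilities.

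Otherwise $a\leq m\leq k$ and $a<k$, so $m$ is high. The marked pattern at $v$ is determined by $v$ modulo $n\Z^e$ and by the contents of $2^e$ cubes of the grid $n\Z^e$. Each of these is empty or holds a member of $W_m$. By \eqref{eq:eta}, the number of possibilities is at most
\[
n^e(1+|W_m|)^{2^e}\leq2^{em+2^{e+1}\eta_m}\leq2^{(1+2^{e+1})\theta\phi(m)}\leq f(n)^{1/2}.
\]
Neither list of possibilities depends on $k$ or $w$, so (2) follows.
\end{proof}

\begin{prop}\label{prop:catalogue}
There is an integer $K$, depending only on $e$, with the following property. Let $L$ be a power of two, let $A\geq1$ satisfy $f(n)\geq A^2n^e$ for all $n\geq L$, and let $k^*\geq\kappa(L)$. Then there is a finite $8L$-separated set $S\subseteq L\Z_{\geq0}^e$ such that:
\begin{enumerate}
\item $q_S(n)\leq K\left(n^e+f(n)/A\right)$ for every power of two $n$;
\item $p_S(K2^k)\geq f(2^k)/(KA)$ for $\kappa(L)\leq k\leq k^*$.
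\end{enumerate}
\end{prop}

\begin{proof}
For $2^k\geq L$, let $j(k)$ be the largest integer such that $2^{ej(k)}\leq f(2^k)/A$. This function is non-decreasing, and $j(k)\geq k$.

For $k\geq\kappa(L)$, a \emph{tile of scale $k$} is a set
\[
T=\bigcup_{i=0}^{r-1}\left(w_i+i2^{k+1}\varepsilon_1\right)\subseteq[0,2r2^k)^e,\qquad w_0,\dots,w_{r-1}\in W_k.
\]
We call the $r$ sets in this union its \emph{blocks}. There are $|W_k|^r\geq f(2^k)$ tiles. The lexicographically first point of a tile lies in $[0,2^k)^e$, so a translation class contains at most $2^{ek}$ tiles. Writing $j=j(k)$, we can therefore choose $2^{e(j-k)}$ tiles, no two of which are translates. Translate them by the distinct vectors of $8r2^k\cdot\{0,\dots,2^{j-k}-1\}^e$, and call the union a \emph{catalogue of scale $k$ and index $j$}. It lies in $[0,8r2^j)^e$.

For each value $j$ taken by $j(k)$ on $[\kappa(L),k^*]$, take a catalogue whose scale is the least $k$ in this interval with $j(k)=j$, and translate it by $32r2^j\varepsilon_1$. Let $S$ be the union of these catalogues. The catalogue of index $j$ is at distance at least $12r2^j$ from all the others, and the catalogues of index at most $j$ lie in $[0,40r2^j)^e$. Within a catalogue of scale $k$, the blocks are translates of members of $W_k$ by distinct vectors of $2^{k+1}\Z^e$. In particular, $S$ is an $8L$-separated subset of $L\Z_{\geq0}^e$.

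To prove (1), let $n=2^m$. If $n\leq L$, a window contains at most one point of $S$, whose position determines the mark, so $q_S(n)\leq2n^e$. Let $n>L$. The number of windows meeting a catalogue of scale less than $m$ is at most
\[
(40r2^{j(m)}+n)^e\leq(41r)^ef(n)/A.
\]
Any other window meets at most one block. This block is a translate of a member of some $W_k$, $k\geq m$, by a vector of $n\Z^e$. By Lemma \ref{lem:blocks}, these windows give at most $2n^e+f(n)^{1/2}\leq2n^e+f(n)/A$ marked patterns.

To prove (2), let $j=j(k)$, and let $k'\leq k$ be the scale of the catalogue of index $j$. Suppose that one of its tiles $T$ appears in $S$ as $c+T$. For $v\in[0,2^{k'})^e$, the window of side $4r2^{k'}$ at $c-v$ contains $c+T$ and no other point of $S$. Its pattern is thus $T+v$. Distinct pairs $(T,v)$ give distinct sets, so
\[
p_S(4r2^k)\geq p_S(4r2^{k'})\geq2^{e(j-k')}2^{ek'}=2^{ej}\geq2^{-e}f(2^k)/A.
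\]
We may take $K=(41r)^e+2$.
\end{proof}

\section{Aperiodic minimal subshifts}

\subsection{The cost of aperiodicity}
Here we prove the implication (1)$\Rightarrow$(3) of Theorem \ref{thm:aperiodic}. We need the following result.

\begin{thm}[Kari--Szabados \cite{KS}]\label{thm:KS}
Let $h\colon\Z^m\to\Z$ take finitely many values. If $h$ is annihilated by a non-zero Laurent polynomial, then it is annihilated by a product $(t^{v_1}-1)\cdots(t^{v_s}-1)$ with non-zero $v_1,\dots,v_s\in\Z^m$.
\end{thm}

\begin{lem}\label{lem:rank}
Let $h\colon\Z^d\to\Q$ be a configuration whose annihilator in $R$ is a prime ideal $\pp$. Then $\rank\Per(h)\geq d-\dim R/\pp$.
\end{lem}

\begin{proof}
We may assume that $h$ has integer values. Choose a subgroup $\Gamma\leq\Z^d$ such that $\Gamma\cap\Per(h)=0$ and $\Gamma+\Per(h)$ has finite index. Suppose that $\rank\Gamma>\dim R/\pp$. Comparing transcendence degrees, we see that $\pp$ contains a non-zero element of $\Q[\Gamma]$.

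Let $a$ run over coset representatives of $\Gamma+\Per(h)$, and apply Theorem \ref{thm:KS} to the restriction of $h$ to each $a+\Gamma$. The product of all the resulting binomials annihilates $h$ on these cosets, and hence everywhere by periodicity. Since $\pp$ is prime, it contains one of the factors $t^\gamma-1$, with $0\neq\gamma\in\Gamma$. Then $\gamma\in\Per(h)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:cost}
Let $X$ be an aperiodic minimal $\Z^d$-subshift over an alphabet of positive integers, and let $e=\dim R/I(X)$.
\begin{enumerate}
\item If $e<d$, then $p_X(n)/n^e\to\infty$.
\item If $e\leq1$, then $p_X\succeq n^d$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $x\in X$. Its orbit is dense, so $Rx\cong R/I(X)$. Each of the finitely many minimal primes $\pp$ over $I(X)$ is an associated prime of this module, so it is the annihilator of some $h_\pp\in Rx$. After translating the $h_\pp$, we can find $\rho$ such that, for all $n$ and $v$, the $(n+\rho)$-pattern of $x$ at $v$ determines the $n$-pattern of each $h_\pp$ at $v$. Proposition \ref{prop:linear}, applied to the orbit closure of $h_\pp$, gives
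\begin{equation}\label{eq:hp}
p_{h_\pp}(n)\geq n^{\dim R/\pp}.
\end{equation}

(1) Choose $\pp$ with $\dim R/\pp=e$. By Lemma \ref{lem:rank}, $h_\pp$ has a period $\lambda\neq0$. Fix an integer $A\geq 2$. By aperiodicity and compactness, there is $N$ such that $y$ and $t^{j\lambda}y$ differ on $[0,N)^d$ for all $y\in X$ and $0<j<A$.

For $n\geq N$, choose $n^e$ positions $v_a$ at which $h_\pp$ has distinct $n$-patterns. The $(n+\rho)$-patterns of $x$ at the positions $v_a+j\lambda$, $0\leq j<A$, are pairwise distinct. Indeed, such a pattern determines $a$, and for fixed $a$ the patterns differ by the choice of $N$. Hence $p_X(n+\rho)\geq An^e$ for all $n\geq N$. Since $A$ was arbitrary, (1) follows.

(2) Suppose that $\lambda$ is a period of every $h_\pp$. Then a power of $t^\lambda-1$ lies in $I(X)$. So each function $j\mapsto x(u+j\lambda)$ is a bounded polynomial, and hence is constant. This forces $\lambda=0$.

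The groups $\Per(h_\pp)$ thus have trivial intersection, and each has rank at least $d-1$ by Lemma \ref{lem:rank}. We can therefore choose $h_1,\dots,h_d$ among the $h_\pp$ whose period groups span $d$ independent hyperplanes of $\Q^d$. By Lemma \ref{lem:rank} and \eqref{eq:hp}, $p_{h_i}(n)\geq n$.

Choose $0\neq\lambda_i\in\bigcap_{j\neq i}\Per(h_j)$. The group $\Z\lambda_i+\Per(h_i)$ has finite index. Enlarging $\rho$, assume that $[0,\rho]^d$ meets all its cosets, for each $i$. Then every $n$-pattern of $h_i$ occurs, at one of $(\rho+1)^d$ offsets, in an $(n+\rho)$-pattern of $h_i$ at a point of $\Z\lambda_i$. So there are at least $n/(\rho+1)^d$ patterns of the latter kind. The pattern of $h_i$ at $j_1\lambda_1+\dots+j_d\lambda_d$ depends only on $j_i$. Choosing the $j_i$ independently gives
\[
p_X(n+2\rho)\geq\left(n/(\rho+1)^d\right)^d.\qedhere
\]
\end{proof}

By Proposition \ref{prop:linear}, $p_X$ is $e$-admissible. If $e\geq2$, this and part (1) give condition (3) of Theorem \ref{thm:aperiodic}. If $e\leq1$, then $p_X$ is $d$-admissible by part (2), the inequality $p_X(kn)\leq p_X(n)^{k^d}$, and Lemma \ref{lem:reg}.

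\subsection{The construction}

\begin{prop}\label{prop:construction}
Let $f$ be non-decreasing and satisfy \eqref{eq:standing}. Suppose that either $e=d\geq 1$, or $2\leq e<d$ and $f(n)/n^e\to\infty$. Then there is an aperiodic strictly ergodic $\Z^d$-subshift $X$ with $p_X\sim f$.
\end{prop}

\noindent\emph{Proof Sketch.}
We build periodic configurations $x_0,x_1,\dots$ on $\Z^e$, each obtained from the previous one by inserting a patch along a very sparse lattice. A set $S_i$ from Section \ref{sec:sparse} can be written into $x_i$ by omitting the patches at its points. Small windows cannot detect these omissions. The set $S_i$ supplies the required complexity up to the scale at which $S_{i+1}$ takes over, and its image becomes the patch of $x_{i+2}$. At any given scale, at most two of these sets are visible. When $e<d$, we destroy the remaining periods by drawing stripes on sparse hyperplanes. A stripe has codimension two, which accounts for the quadratic threshold.

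\begin{proof}
Put $A_i=2^{(d-e)i}$. The implied constants in this proof depend only on $d$.

\medskip

\noindent\emph{Step I: periodic approximations.}
For $i\geq1$ we will choose a positive integer $s_i$ and powers of two $\ell_i,L_i$, and put
\[
\Lambda_i=L_i\Z\times(\ell_i\Z)^{e-1},\qquad V_i=\tfrac12L_i\varepsilon_1+\Lambda_i,\qquad D_i=V_i+[0,s_i)^e,\qquad k_i=\kappa(L_i).
\]
Set $L_0=\ell_0=1$. The number $s_i$ will be a multiple of $L_{i-1}$. Once it is known, we choose $\ell_i$ and then $L_i$ so large that $k_i$ exceeds all the earlier $k_j$, and
\begin{align}
&2^{i+3}s_i\leq\ell_i\leq L_i,\label{eq:c1}\\
&f(n)\geq A_i^2n^e\quad\text{for all } n\geq\ell_i/4,\label{eq:c2}\\
&f(n)\geq A_{i+1}\ell_i^en^2\quad\text{for all } n\geq L_i/4,\ \text{if } e<d.\label{eq:c3}
\end{align}
The hypotheses on $f$ allow this; note that $A_i=1$ when $e=d$.

We will define $\Lambda_i$-periodic configurations $x_i\colon\Z^e\to\{0,1\}$ such that $x_i\neq x_{i-1}$, and $x_i=x_{i-1}$ outside $D_i$. For $S\subseteq V_i$, let $x_i[S]$ be the configuration equal to $x_{i-1}$ on $S+[0,s_i)^e$ and to $x_i$ elsewhere.

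Start with $x_0=0$, $s_1=1$, and $x_1$ the indicator function of $D_1$. Suppose that $x_i$ and $x_{i+1}$ are defined. If $i=0$, put $b_0=L_1$ and $x_0[S_0]=x_0$. If $i\geq1$, let $S$ be given by Proposition \ref{prop:catalogue} for $L=L_i$, $A=A_i$ and $k^*=k_{i+1}$. Choose a multiple $b_i\geq3K2^{k_{i+1}}$ of $L_{i+1}$, so large that the set
\[
S_i=S+\tfrac12L_i\varepsilon_1+(b_i,\dots,b_i)\subseteq V_i
\]
satisfies $S_i+[0,s_i)^e\subseteq[b_i,2b_i)^e$. In both cases put $s_{i+2}=3b_i$ and choose $\ell_{i+2},L_{i+2}$ as above. Define
\[
x_{i+2}(c+u)=x_i[S_i](u)\qquad\text{for } c\in V_{i+2},\ u\in[0,3b_i)^e,
\]
and let $x_{i+2}=x_{i+1}$ outside $D_{i+2}$. Note that $V_{i+2}\subseteq\Lambda_{i+1}$. On $c+[0,b_i)^e$ we have $x_{i+2}=x_i$, and this cube contains a fundamental domain of $\Lambda_{i+1}$. Since $x_i\neq x_{i+1}$, it follows that $x_{i+2}\neq x_{i+1}$.

For $j\geq3$, the value $x_j(u)$ is always one of $x_{j-1}(u),x_{j-2}(u),x_{j-3}(u)$. By induction, $x_j=x_i$ outside $D_{i+1}\cup D_{i+2}$ for all $j\geq i$. By \eqref{eq:c1}, $D_j$ contains no point whose first coordinate is within $L_j/4$ of $L_j\Z$. Hence the $x_j$ converge to a configuration $x$, which agrees with $x_i$ outside $D_{i+1}\cup D_{i+2}$. In particular,
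\begin{equation}\label{eq:slab}
x(u)=x_i(u)\qquad\text{whenever $u_1$ is within $L_{i+1}/4$ of $L_{i+2}\Z$.}
\end{equation}

\begin{claim}\label{claim:periods}
We have $\Per(x_i)=\Lambda_i$ for $i\geq1$, and $\Per(x)=0$.
\end{claim}

\begin{proof}
Let $v\in\Per(x_i)$. By Fact \ref{fact:cubes}, some cube of side $s_i$ misses both $D_i$ and $D_i-v$. On this cube $x_{i-1}(u+v)=x_{i-1}(u)$. Since $s_i\geq L_{i-1}$, it follows that $v\in\Per(x_{i-1})$.

Thus $v$ preserves the set where $x_i$ and $x_{i-1}$ differ. This set has the form $E+\Lambda_i$, where $E$ is non-empty and has diameter less than $s_i$. The sets $E+\lambda$, $\lambda\in\Lambda_i$, are more than $7s_i$ apart, so $v$ permutes them. Hence $v\in\Lambda_i$.

By \eqref{eq:slab}, a period of $x$ is a period of $x_i$ for all large $i$, and so is zero.
\end{proof}

\noindent\emph{Step II: the lower bound.}

\begin{claim}\label{claim:lower}
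If $i\geq1$ and $k_i\leq k\leq k_{i+1}$, then $p_x(2K2^k)\geq f(2^k)/(KA_i)$.
\end{claim}

\begin{proof}
Put $n=K2^k$, so that $8L_i\leq n\leq b_i/3$. Suppose that $x_i[S_i]$ has the same $2n$-pattern at $v$ and at $v'$. Apply Fact \ref{fact:cubes} with $s=L_i$ to $S_i-v$ and $S_i-v'$. We obtain a cube of side $L_i$ on which $x_i(u+v)=x_i(u+v')$. By Claim \ref{claim:periods}, $v-v'\in\Lambda_i$.

The configurations $x_i$ and $x_{i-1}$ have different $s_i$-patterns at each point of $V_i$, and these two patterns do not depend on the point. It follows that $S_i$ has the same $n$-pattern at $v$ and at $v'$. Therefore
\[
p_{x_i[S_i]}(2n)\geq p_{S_i}(n)\geq f(2^k)/(KA_i).
\]

Every $2n$-pattern of $x_i[S_i]$ occurs inside $[0,3b_i)^e$. Indeed, a window meeting $[b_i,2b_i)^e$ lies in that cube. Any other window shows a pattern of $x_i$, which occurs in $[0,b_i)^e$ because $2n+L_i\leq b_i$. Finally, the restriction of $x_i[S_i]$ to $[0,3b_i)^e$ occurs in $x_{i+2}$ at $\frac12L_{i+2}\varepsilon_1$. By \eqref{eq:slab} it occurs in $x$ at the same place.
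\end{proof}

\noindent\emph{Step III: the upper bound.}

\begin{claim}\label{claim:upper}
Let $n$ be a power of two, and let $i\geq2$ satisfy $\ell_i\leq4n<\ell_{i+1}$. Then $q_x(n)=O(f(2n)/A_i)$.
\end{claim}

\begin{proof}
Write $\M=\M_n$, and note that $L_{i-1}\leq s_i\leq n$. For $j\geq i+1$, an $n$-window meets at most one of the cubes that make up $D_j$. Hence
\begin{equation}\label{eq:omit}
\M(x_j[S])\subseteq\M(x_j)\cup\M(x_{j-1})\qquad(j\geq i+1,\ S\subseteq V_j).
\end{equation}

Let $Q_j=[0,3b_{j-2})^e$. Define $\hat x_j$ and $\check x_j$ to be equal to $x_{j-1}$ outside $Q_j$, and equal on $Q_j$ to $x_{j-2}[S_{j-2}]$ and to $x_{j-2}$, respectively. Since $L_{j-1}$ divides $b_{j-2}$, we have $\check x_j=x_{j-1}[V_{j-1}\cap Q_j]$. For $j\geq i+1$, translation by an element of $V_j$ preserves both $x_{j-1}$ and the marks. Therefore
\begin{equation}\label{eq:onepatch}
\M(x_j)\subseteq\M(x_{j-1})\cup\M(\hat x_j)\qquad(j\geq i+1).
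\end{equation}
If $n\leq b_{j-2}$, a window meeting $[b_{j-2},2b_{j-2})^e$ lies inside $Q_j$, and on every other window $\hat x_j=\check x_j$. Thus
\begin{equation}\label{eq:margin}
\M(\hat x_j)\subseteq\M(x_{j-2}[S_{j-2}])\cup\M(\check x_j)\qquad(n\leq b_{j-2}).
\end{equation}

The last condition holds for all $j\geq i+2$, since $b_{j-2}\geq L_{j-1}$. Combining \eqref{eq:omit}--\eqref{eq:margin} gives
\begin{align*}
\M(x_{i+2})&\subseteq\M(x_{i+1})\cup\M(x_i)\cup\M(x_i[S_i]),\\
\M(x_j)&\subseteq\M(x_{j-1})\cup\M(x_{j-2})\cup\M(x_{j-3})\qquad(j\geq i+3).
\end{align*}
Every marked pattern of $x$ occurs in $x_j$ for all large $j$. So, using \eqref{eq:onepatch} once more,
\begin{equation}\label{eq:three}
\M(x)\subseteq\M(x_i)\cup\M(x_i[S_i])\cup\M(\hat x_{i+1}).
\end{equation}

It remains to count these sets. Since $L_{i-1}$ divides $n$, we have $q_{x_{i-1}}(n)\leq n^e$. Next consider $\check x_{i+1}$. A window that misses $D_i$ shows a pattern of $x_{i-1}$. If the window at $v$ meets $D_i$, its marked pattern is determined by the following data for $1\leq t\leq e$:
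\begin{itemize}
\item the residue of $v_t$, taken modulo $\max\{n,L_i\}$ for $t=1$ and modulo $\ell_i$ for $t>1$;
\item the set $J_t=\{u\in[0,n):0\leq v_t+u<3b_{i-1}\}$.
\end{itemize}
Each residue has at most $4n$ possible values. For $t=1$ and $L_i>n$, this is because the window meets $D_i$, which leaves at most $n+s_i$ residues. Also, $J_t$ is empty or equal to $[0,n)$ for all but at most $2n$ integers $v_t$. There are thus at most $10n$ possibilities for each $t$. The same argument without the sets $J_t$ applies to $x_i$. Hence
\begin{equation}\label{eq:box}
q_{x_i}(n)=O(n^e),\qquad q_{\check x_{i+1}}(n)=O(n^e).
\end{equation}

Now let $j\in\{i-1,i\}$. A window of $x_j[S_j]$ that misses $S_j+[0,s_j)^e$ shows a pattern of $x_j$. For any other window, say at $v$, the $2n$-pattern of $S_j$ at $v-(n,\dots,n)$ is non-empty. As $S_j\subseteq V_j$, this pattern determines $v$ modulo $\Lambda_j$. It also determines which of the patches meeting the window are omitted, and its mark determines the mark at $v$. By Proposition \ref{prop:catalogue},
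\begin{equation}\label{eq:written}
q_{x_j[S_j]}(n)\leq q_{x_j}(n)+q_{S_j}(2n)=O\left(n^e+f(2n)/A_i\right).
\end{equation}

If $n\leq b_{i-1}$, the same bound holds for $q_{\hat x_{i+1}}(n)$, by \eqref{eq:margin}, \eqref{eq:box} and \eqref{eq:written}. If $n>b_{i-1}$, at most $(4n)^e$ windows meet $Q_{i+1}$, and so $q_{\hat x_{i+1}}(n)\leq q_{x_i}(n)+(4n)^e$. The claim now follows from \eqref{eq:three}, since $n^e\leq f(n)/A_i$ by \eqref{eq:c2}.
\end{proof}

\noindent\emph{Step IV: the remaining directions.}
If $e=d$, put $z=x$. Claims \ref{claim:periods}--\ref{claim:upper} show that $\Per(z)=0$ and $p_z\sim f$.

Suppose that $2\leq e<d$, and write points of $\Z^d$ as $(u,w)\in\Z^e\times\Z^{d-e}$. For $j\geq1$, let $H_j=\frac12L_j+L_j\Z$. These subsets of $\Z$ are pairwise disjoint. Let $\tau(j)\in\{1,\dots,d-e\}$ be congruent to $j$ modulo $d-e$. Define
\[
y(u_1,w)=\begin{cases}1&\text{if $u_1\in H_j$ and $2^j\mid w_{\tau(j)}$ for some $j$,}\\0&\text{otherwise,}\end{cases}
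\qquad z(u,w)=\big(x(u),y(u_1,w)\big).
\]
If $(v,w)\in\Per(z)$, then $v=0$ by Claim \ref{claim:periods}. It follows that $2^j\mid w_{\tau(j)}$ for all $j$. Thus $\Per(z)=0$.

For the lower bound on $p_z$, let $i\geq d$ and $N\geq L_i$. Any $N$ consecutive integers meet each of $H_1,\dots,H_i$. For fixed $v$, the $N$-pattern of $z$ at $(v,w)$ therefore determines $w_{\tau(j)}$ modulo $2^j$ for every $j\leq i$. Using the last $d-e$ values of $j$, we obtain $p_z(N)\geq2^{-d^2}A_i\,p_x(N)$. By Claim \ref{claim:lower},
\[
p_z(2K2^k)\geq2^{-d^2}f(2^k)/K
\]
for all large $k$. Hence $f\preceq p_z$.

For the upper bound, let $n$ and $i$ be as in Claim \ref{claim:upper}, and consider the $n$-window at $(v,w)$. The interval $[v_1,v_1+n)$ contains exactly one multiple $c$ of $n$. For each of its other elements, the residue of $v_1$ modulo $n$ determines whether it lies in some $H_j$, and in which one. In that case $L_j<2n$, so $j\leq i$. On the other hand, $c\in H_j$ is possible only for $j\geq i$. There are two kinds of windows.

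Suppose first that $c\notin\bigcup_{j\geq i+3}H_j$. The pattern of $z$ is then determined by the marked pattern of $x$ at $v$, by $w$ modulo $2^{i+2}$, and by which of $H_i,H_{i+1},H_{i+2}$, if any, contains $c$. By Claim \ref{claim:upper}, these windows give at most $4A_{i+2}\,q_x(n)=O(f(2n))$ patterns.

Suppose next that $c\in H_j$ with $j\geq i+3$, so that $c\in L_{i+2}\Z$. Let $i'\in\{i-1,i\}$ be the largest index with $L_{i'}\leq4n$. By \eqref{eq:slab}, $x=x_{i'}$ on the window. The pattern of $x$ is therefore determined by $c-v_1$ and by $v_2,\dots,v_e$ modulo $\ell_{i'}$. Off the hyperplane $u_1=c$, the pattern of $y$ is determined by $c-v_1$ and by $w$ modulo $2^i$. On this hyperplane, it is determined by $\tau(j)$ and by the intersection of $[0,n)$ with a residue class modulo a power of two. There are at most $2n$ such intersections. By \eqref{eq:c3}, the number of patterns of this kind is at most
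\[
n\,\ell_{i'}^{e-1}\cdot A_i\cdot2dn\leq2d\,f(n).
\]

Thus $p_z(n)=O(f(2n))$ for all large powers of two $n$, and $p_z\sim f$.

\medskip

\noindent\emph{Step V: strict ergodicity.}
Define $z_i$ in the same way as $z$, but with $x_i$ in place of $x$ and, if $e<d$, using only the sets $H_j$ with $j\leq i$. Then $z_i$ is $L_i\Z^d$-periodic.

Let $B_i=[-L_{i+1}/4,L_{i+1}/4]^d$. Let $v\in L_{i+2}\Z^d$ be such that $v_1$ is zero or an odd multiple of $L_{i+2}$. No point of $v+B_i$ has its first coordinate in a set $H_j$ with $j>i$. Together with \eqref{eq:slab}, this shows that $z=z_i$ on $v+B_i$. So the pattern of $z$ on $B_i$ recurs with bounded gaps. The cubes $B_i$ exhaust $\Z^d$, and hence the orbit closure $X$ of $z$ is minimal. It is aperiodic because $\Per(z)=0$.

Finally, $z$ and $z_i$ can differ only where $u\in D_{i+1}\cup D_{i+2}$ or $u_1\in\frac12L_{i+1}\Z$. This is a periodic set whose density $\delta_i$ tends to zero, by \eqref{eq:c1}. The frequency of a given $n$-pattern in a large cube of $z$ therefore differs from its frequency in $z_i$ by at most $n^d\delta_i+o(1)$, uniformly in the position of the cube. Letting $i\to\infty$, we see that these frequencies converge uniformly. So $X$ is uniquely ergodic.
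\end{proof}

The case of positive entropy is well known. We include the argument, which is that of \cite{Grillenberger} in $d$ dimensions.

\begin{lem}\label{lem:entropy}
For every $d\geq1$ there is an aperiodic strictly ergodic $\Z^d$-subshift $X$ with $p_X\sim2^{n^d}$.
\end{lem}

\begin{proof}
Let $N_0=100^d$, and let $N_{k+1}$ be the largest $d$-th power not exceeding $N_k!$. The blocks of level $0$ are $N_0$ letters. As blocks of level $k+1$, choose $N_{k+1}$ distinct cubic arrays, each containing every block of level $k$ exactly once. Let $X$ consist of the configurations all of whose patterns occur in blocks.

A large pattern of $X$ is tiled, away from its boundary, by blocks of level $k+1$, and each of these contains the same blocks of level $k$. Hence $X$ is strictly ergodic, and every block occurs in it.

A block of level $k$ has volume $\nu_k=N_0\cdots N_{k-1}$. From $N_{k+1}\geq2^{-d}N_k!$ we get $\ln N_{k+1}\geq N_k(\ln N_k-2)$. Therefore
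\[
\frac{\ln N_k}{\nu_k}\geq\ln N_0-\sum_{j<k}\frac{2}{\nu_j}\geq\ln N_0-4>0.
\]
So $X$ has positive entropy, and $p_X\sim2^{n^d}$. A non-zero period would be shared by all points of $X$ and would force $\log p_X(n)=O(n^{d-1})$. Thus $X$ is aperiodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aperiodic}]
The implication (2)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(3) was proved after Proposition \ref{prop:cost}. Assume (3), and put $e=d$ in the first alternative. The condition $f(n)/n^e\to\infty$ is invariant under equivalence, so we may assume that $f$ itself satisfies \eqref{eq:adm}. Then the sequence $2^{-ek}\log f(2^k)$ is non-increasing.

If it tends to zero, Proposition \ref{prop:construction} applies. Otherwise $f\sim2^{n^e}$. If $e=d$, use Lemma \ref{lem:entropy}. If $e<d$, then $f$ is $(e+1)$-admissible by Lemma \ref{lem:reg}, $f(n)/n^{e+1}\to\infty$, and $\log f(n)=o(n^{e+1})$. So Proposition \ref{prop:construction} applies to a function equivalent to $f$, with $e+1$ in place of $e$.
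\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The implication (2)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(3) is Proposition \ref{prop:linear}. Let $f$ be $e$-admissible with $e\leq d$. If $e=0$, take a one-point subshift. If $e\geq1$, Theorem \ref{thm:aperiodic} gives a strictly ergodic $\Z^e$-subshift with complexity equivalent to $f$. Extend each of its points to $\Z^e\times\Z^{d-e}$ so that it is constant along the second factor. This preserves the complexity function and strict ergodicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
The stated conditions are necessary by Theorem \ref{thm:aperiodic}. For sufficiency, by the same theorem it is enough to show that a polynomially bounded $f\succeq n^2$ is $2$-admissible. There is $a$ such that $n\leq f(n)\leq n^a$ for all large $n$. For these $n$ and all $k\geq1$,
\[
f(kn)\leq(kn)^a\leq n^{ak}\leq f(n)^{ak^2}.
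\]
Now apply Lemma \ref{lem:reg}.
\end{proof}

\subsection*{What the classification leaves out}
Equivalence ignores constant factors, so our results say nothing about the exact constant in Nivat's conjecture. They also do not determine the complexity functions of subshifts of finite type. There are only countably many of those, and their growth is subject to computability restrictions \cite{Meyerovitch}. It would be interesting to know whether computability and admissibility are the only restrictions in that setting.

\end{document}
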